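# Topological Reverberations in Expanding Flat Space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of a pointlike oscillator coupled to a massless scalar field in flat Friedmann–Robertson–Walker (FRW) space-times with scale factor $a\propto t^p$, $0\le p<1$. The spatial sections may have any of the 17 multiply connected flat topologies, and the curvature coupling may lie anywhere between the minimal and conformal values. In the static case we prove that the amplitude is $Ae^{bt}+O(1)$, with explicit $A$. With expansion, the outcome is decided by the number $d$ of compact directions. For $p<1-1/d$ the energy generically grows as a stretched exponential, which we find together with its prefactor. For $p=1-1/d$ it follows an explicit power law. For $p>1-1/d$ it is bounded and, with one exception, shown to tend to zero. Thus the radiation era is critical for spaces with two compact directions, and the matter era is critical for compact spaces.

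## I. Introduction

The gravitational field equations are local, so one cosmological metric can be carried by many different manifolds. A radiating source can tell these manifolds apart, because in a multiply connected space its radiation comes back. In an expanding space the echoes come back late and diluted. It is natural to ask which of the two effects prevails.

A convenient model is the oscillator–field system of Schwalb and Thirring [1]. Its radiation damping in Minkowski and spatially open FRW space-times was studied by Aichelburg and Beig [2], and closed expanding universes were considered by Bernui [3]. Bernui, Gomero, Rebouças and Teixeira [4] derived the conformally coupled radiation reaction equation for the six compact orientable flat spaces and found numerically that the energy grows in the static case. They left open the asymptotics on a three-torus with square-root or linear expansion.

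Gomero, Rebouças, Teixeira and Bernui [5] solved the static equation by a series for all 17 multiply connected flat topologies. By assuming an exponential asymptotic form, they argued that one compact direction suffices for exponential growth. They also expected the pattern to survive in a number of non-inflationary expanding models. Related work includes the instability of two nearby oscillators [6] and the self-force on a particle in a compact space [7].

The present work goes beyond [4,5] in three respects. First, the static growth law is proved, with its amplitude and a bounded remainder. Second, we identify exactly which decelerating power-law universes retain the growth. The threshold is $p=1-1/d$, so with a single compact direction every such expansion removes it. Third, at and below the threshold we obtain the full leading asymptotics, for underdamped as well as overdamped oscillators. The results include the two expansion laws left open in [4].

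Section II derives the radiation reaction equation. Section III states and proves the results, using estimates established in the Appendices. Section IV specializes them to the radiation and matter eras, and Section V contains concluding remarks.

## II. Radiation Reaction Equation

Let $\mathcal M_3=\mathbb R^3/G$, where $G\neq\{1\}$ is a discrete group of isometries acting freely. By Bieberbach's theory [8], $G$ preserves an affine subspace of dimension $d\in\{1,2,3\}$, on which it acts with a compact quotient of $d$-volume $v$. Ten of the topologies have $d=3$, five have $d=2$, and two have $d=1$. For $d\ge2$, a subgroup of finite index is a rank-$d$ lattice of translations.

The oscillator is comoving at an arbitrary point $x_0$. Put $r_g=|gx_0-x_0|$. This differs by $O(1)$ from the displacement of a point of the invariant subspace, so counting fundamental domains gives

$$N(r):=\#\{g:r_g\le r\}=\frac cd\,r^d+O(1+r^{d-1}),\qquad c=\frac2v,\ \frac{2\pi}v,\ \frac{4\pi}v\quad(d=1,2,3).\tag{2.1}$$

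Define $\mu=\sum_{g\ne1}r_g^{-1}\delta_{r_g}$ and, for $d\ge2$, $\nu=\mu-cr^{d-2}dr$. Then

$$\mu([r,r+1])=O\big((1+r)^{d-2}\big),\qquad \nu([0,r])=O\big((1+r)^{d-2}\ln(2+r)\big).\tag{2.2}$$

The metric is $dt^2-a^2dx^2$. In conformal time, $d\eta=dt/a$, we have

$$a=a_1\eta^m,\qquad m=\frac p{1-p}.$$

Dots and primes on functions of time denote derivatives in $t$ and $\eta$. The action is

$$S=\tfrac12\int\!\sqrt{-g}\,\big[(\partial\varphi)^2-\xi R\varphi^2\big]d^4x+\int\!\big[\tfrac12\dot Q^2-\tfrac12\omega^2Q^2+\lambda Q\,\varphi(t,x_0)\big]dt,$$

with $\lambda\ne0$ and $0\le\xi\le1/6$. As in [4,5], the field vanishes initially, and the oscillator is released at a time $t_0$ with data $Q_0,\dot Q_0$. We take $t_0>0$ if $p>0$.

The field $\psi=a\varphi$ satisfies

$$\psi''-\nabla^2\psi-\frac{n(n-1)}{\eta^2}\psi=\lambda Q\,\delta_{x_0},\qquad n(n-1)=(1-6\xi)m(m-1),\quad n\ge\tfrac12 .$$

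Let $P=P_{n-1}$ be the Legendre function, and put

$$z=1+\frac{(\eta-s)^2-r^2}{2\eta s}.$$

Differentiation gives $\eta^2(\partial_\eta^2-\partial_r^2)P(z)=(z^2-1)P''+2zP'=n(n-1)P$. Since $P(1)=1$, the retarded Green function in one space dimension is $\frac12P(z)\Theta(\eta-s-|r|)$. Applying $-(2\pi r)^{-1}\partial_r$ gives the Green function on $\mathbb R^3$ (compare [9]):

$$\frac{\delta(\eta-s-r)}{4\pi r}+\frac{P'(z)}{4\pi\eta s}\,\Theta(\eta-s-r).$$

We sum over images and set $2\Gamma=\lambda^2/4\pi$. Near $x_0$ the direct term contributes $2\Gamma[Q/(ar)-\dot Q]+o(1)$ to $\lambda\varphi$. As in [4,5], its singular part renormalizes $\omega$ to a constant $\Omega>0$. The resulting equation, which defines the point model, is

$$LQ:=\ddot Q+2\Gamma\dot Q+\Omega^2Q=\frac{2\Gamma}{a}\,\mathcal KQ.\tag{2.3}$$

Here $Q$ is extended by zero before $\eta_0$, and

$$\mathcal KQ(\eta)=\sum_{g\neq1}\frac{Q(\eta-r_g)}{r_g}+\int^\eta V(\eta,s)Q(s)\,ds,\qquad V(\eta,s)=\frac1{\eta s}\sum_{r_g<\eta-s}P'(z)\big|_{r=r_g}.$$

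For $p=0$ this is the equation of [5]. For $\xi=1/6$ one has $V=0$, and (2.3) holds for any scale factor, as in [4]. The energy of the oscillator is $E=\frac12(\dot Q^2+\Omega^2Q^2)$.

Throughout, we fix $\eta_*>0$ and work with $\eta\ge\eta_*$. Constants may depend on $\eta_*$, the parameters and the geometry. The letters $\delta,\varepsilon$ denote small positive exponents that may decrease from line to line.

With $\bar n=\max(n,1)$, the tail obeys

$$|V(\eta,s)|\le C\,\frac{(1+\eta-s)^d}{\eta^2}\Big(\frac\eta s\Big)^{\bar n-1}.\tag{2.4}$$

To see this, recall that $P^{(i)}(z)=O(z^{n-1-i})$ in a sector around the positive axis, with an extra logarithm if $n=\frac12$ [10]. If $s\ge\eta/2$ or $n\ge2$, then (2.4) follows from $1\le z\le\eta/s$ and (2.1).

Otherwise $z\ge1+(\eta-s-r_g)/4s$, and each unit interval contains $O(\eta^{d-1})$ of the relevant $r_g$. Take $n_1=n$ if $n>1$, and any $n_1\in(n,1)$ if $n<1$; for $n=1$ there is no tail. Then

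$$\sum|P'|\le C\eta^{d-1}\sum_{0\le j\le\eta}(1+j/4s)^{n_1-2}\le C\eta^{d-1}s\,(\eta/s)^{\bar n-1},$$

which proves (2.4).

## III. Solution and Asymptotical Behavior

### A. Solution and results

Let $Lh=0$ with $h(0)=0$, $\dot h(0)=1$. Both $h$ and $\dot h$ decay exponentially, and their integrals over $(0,\infty)$ are $\Omega^{-2}$ and $0$. Let $\mathcal H$ be causal convolution with $h$ in the time $t$, and let $Q_h$ solve $LQ_h=0$ with the given data. Then (2.3) becomes

$$Q=Q_h+\mathcal H\,\frac{2\Gamma}a\,\mathcal KQ.\tag{3.1}$$

Iteration of this Volterra equation converges on bounded intervals to the unique $C^1$ solution. For $p=0$ it reproduces the series of [5]. We shall often use that convolution with $h$ or $\dot h$ preserves the classes $O(w)$ and $o(w)$ whenever $w>0$ and $\dot w/w\to0$.

Put $K(\sigma)=\sum_{g\neq1}e^{-\sigma r_g}/r_g$, which decreases from $\infty$ to $0$ on $(0,\infty)$. Let $b(t)$ be the unique positive root of

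$$b^2+2\Gamma b+\Omega^2=\frac{2\Gamma}{a}K(ab).\tag{3.2}$$

This is the rate proposed in [5], evaluated for the universe frozen at time $t$.

**Theorem 1 (static space).** *Let $a=1$, $t_0=0$ and $F(\sigma)=\sigma^2+2\Gamma\sigma+\Omega^2-2\Gamma K(\sigma)$. For each of the 17 topologies,*

$$Q(t)=Ae^{bt}+O(1),\qquad A=\frac{\dot Q_0+(b+2\Gamma)Q_0}{F'(b)}.$$

*If $A\neq0$, then $E\sim\frac12(b^2+\Omega^2)A^2e^{2bt}$.*

For expanding spaces write $H=\dot a/a$, $\mathcal V=va^d$ and $p_d=1-1/d$.

**Theorem 2 (expanding space).** *Let $0<p<1$, $0\le\xi\le1/6$ and $\Gamma,\Omega>0$. For each of the 17 topologies and each $x_0$ the following hold.*

*(a) If $p<p_d$, then $Q=(A+o(1))W$, where*

$$W=a^{-d/(2d-2)}\exp\int^tb\,dt,\qquad \int^tb\,dt\sim\frac{t\,b(t)}{1-p/p_d}\sim \mathrm{const}\cdot t^{1-p/p_d}.$$

*Here $b\sim\lambda^2/(2\Omega^2\mathcal V)$ for $d=2$, and $b\sim|\lambda|/(\Omega\sqrt{\mathcal V})$ for $d=3$.*

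*(b) If $p=p_d$, then $Q=(A+o(1))W$ with $W=t^\alpha$, where $\alpha$ is the constant*

$$\alpha=\frac{\lambda^2}{4\Omega^2\mathcal VH}-\frac12\quad(d=2),\qquad \alpha=\sqrt{\frac14-\frac{4\xi}3+\frac{4\lambda^2}{9\Omega^2\mathcal VH^2}}-\frac12\quad(d=3).$$

*In (a) and (b), $E=(\frac12\Omega^2A^2+o(1))W^2$, and $A$ is linear in the data. For fixed data with $\dot Q_0+2\Gamma Q_0\ne0$, the amplitude $A$ vanishes for at most finitely many release times $t_0$ in any half-line $[t_*,\infty)$, $t_*>0$.*

*(c) If $p>p_d$, then $|Q|+|\dot Q|=O(\eta^{\,d-3+\bar n-m})$. Hence $E$ is bounded, and $E\to0$ unless $d=3$ and $\xi=0$.*

*(d) For $\xi=1/6$ the damping extends to all $p\ge1$, with $|Q|+|\dot Q|=O(t^{-p}\ln^2t)$.*

### B. The static case

We use the standard resolvent identity for point interactions [11]. For $\operatorname{Re}\sigma>0$ let

$$u_\sigma(x)=\sum_g\frac{e^{-\sigma|x-gx_0|}}{4\pi|x-gx_0|}\in L^2(\mathcal M_3).$$

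Unfolding the integral to $\mathbb R^3$, and using partial fractions in Fourier space, gives

$$F(\sigma)-F(\tilde\sigma)=(\sigma^2-\tilde\sigma^2)\Big(1+\lambda^2\int_{\mathcal M_3}u_\sigma u_{\tilde\sigma}\Big).\tag{3.3}$$

Taking $\tilde\sigma=\bar\sigma$ shows that $\operatorname{Im}F$ has the sign of $\operatorname{Im}\sigma^2$. Also $F\sim\sigma^2$ as $\sigma^2\to i\infty$. The Herglotz representation theorem [12], applied to $-1/F$ as a function of $\sigma^2$, therefore gives a probability measure $\varrho$ on $\mathbb R$ with

$$\frac1{F(\sigma)}=\int\frac{d\varrho(x)}{\sigma^2+x}.$$

On $(0,\infty)$ the function $F$ is real and analytic, with the single simple zero $b$. So the part of $\varrho$ on $x<0$ is one atom, at $-b^2$, of mass $\varrho_0=2b/F'(b)$. Since $F(0+)=-\infty$, monotone convergence yields

$$\int_{x\ge0}\frac{d\varrho}x=\frac{\varrho_0}{b^2}.$$

In particular $\int_{x\ge0}x^{-1/2}d\varrho\le1/b$. The inverse Laplace transform of $1/F$ is

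$$\mathcal G(t)=\varrho_0\frac{\sinh bt}b+\int_{x>0}\frac{\sin\sqrt x\,t}{\sqrt x}\,d\varrho(x),$$

and the last integral is bounded together with its first derivative.

The solution $Q$ is exponentially bounded, because $2\Gamma K(\sigma)\int|h|<1$ for large $\sigma$. Its Laplace transform is $[\dot Q_0+(\sigma+2\Gamma)Q_0]/F$. Hence

$$Q=(\dot Q_0+2\Gamma Q_0)\mathcal G+Q_0\dot{\mathcal G}=Ae^{bt}+O(1).$$

By (2.2) and (2.3), $L(Q-Ae^{bt})=O(t^2)$, so $\dot Q=bAe^{bt}+O(t^2)$. This proves Theorem 1. ∎

### C. Fast expansion

The condition $p>p_d$ means $m>d-1$. Put $w=\eta^{d-3+\bar n-m}$. Let $f$ satisfy $|f|\le w$ and vanish before a large time $\eta_1$. Split the image sum at $r=\eta/2$ and use (2.2) and (2.4):

$$\frac{|\mathcal Kf|}{a}\le Cw\,\frac{\mu([0,\eta])}{\eta^m}+C\eta^{d-3+\bar n-m}\int_{\eta_1}^\eta s^{1-\bar n}w(s)\,ds .$$

The integrand is $s^{d-2-m}$, which is integrable at infinity, and $\mu([0,\eta])=O(\eta^{d-1}\ln(2+\eta))$. So the right-hand side is $o(1)w$, uniformly in $\eta\ge\eta_1$, as $\eta_1\to\infty$.

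The same bounds show that the history on $[\eta_0,\eta_1]$ contributes $O(w)$ to $\mathcal KQ/a$. For large $\eta_1$, equation (3.1) thus gives

$$\sup_{[\eta_1,\eta]}\frac{|Q|}w\le C(\eta_1)+\frac12\sup_{[\eta_1,\eta]}\frac{|Q|}w .$$

Hence $Q=O(w)$. Differentiating (3.1) gives $\dot Q=O(w)$. Finally $\bar n\le\max(1,m)$, and for $m>1$ equality holds only if $\xi=0$. This proves (c).

For $p\ge1$ we have $\eta-\eta_0=O(\ln t)$. With $V=0$, the right-hand side of (2.3) is at most $Ct^{-p}\ln^2t\,\sup_{[t_0,t]}|Q|$ for large $t$. So $Q$ is bounded, and (d) follows. ∎

### D. Slow and critical expansion

Now $d\in\{2,3\}$ and $0<m\le d-1$. Put $\kappa=2\Gamma c/\Omega^2$. We introduce a new time $\theta$, with $\theta(\eta_*)=1$, and a probability density $k$ on $[0,\infty)$.

*Slow case, $m<d-1$.* Put $\beta=ab$ and

$$\theta'=\beta,\qquad W=\eta^{-\gamma}e^\theta,\qquad\gamma=\frac{md}{2d-2},\qquad k(x)=x^{d-2}e^{-x}.$$

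By (2.2), for fixed $i\ge0$ and $\beta\to0$,

$$\sum_{g\ne1}(\beta r_g)^i\frac{e^{-\beta r_g}}{r_g}=c\beta^{1-d}\big[(d-2+i)!+O(\beta^{1/2})\big].\tag{3.4}$$

Inserting this in (3.2) and in its derivative gives

$$\beta^{d-1}=\frac\kappa a\big(1+O(\eta^{-\delta})\big),\qquad \beta'=-\frac m{d-1}\frac\beta\eta\big(1+O(\eta^{-\delta})\big).\tag{3.5}$$

Thus $\theta\asymp\beta\eta\asymp\eta^{1-m/(d-1)}$, and the asymptotics of $b$ stated in (a) follow.

*Critical case, $m=d-1$.* Put $\chi=\kappa/a_1$, $\theta'=1/\eta$ and $W=\eta^{\zeta-m}$, where $\zeta$ and $k$ are as follows.

- For $d=2$ one has $n=1$. Set $\zeta=\chi$ and $k(x)=\chi e^{-\chi x}$.
- For $d=3$ one has $1\le n\le2$. Let $\zeta>n$ solve $(\zeta-n)(\zeta+n-1)=\chi$, and set
$$k(x)=\frac{\chi}{2n-1}\big(e^{-(\zeta-n)x}-e^{-(\zeta+n-1)x}\big).$$

Since $t\propto\eta^d$ and $H=m/(a\eta)$, we have $\chi=\lambda^2/(2\Omega^2\mathcal VH)$ for $d=2$ and $\chi=4\lambda^2/(\Omega^2\mathcal VH^2)$ for $d=3$. Then $(\zeta-m)/d$ is the exponent $\alpha$ of (b).

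In both cases $W$ is the function in Theorem 2, up to a positive constant, and $\dot W/W\to0$. The ratio $u=Q/W$ satisfies

$$u=f+Tu,\qquad f=\frac{Q_h}W,\qquad T=\widetilde{\mathcal H}B,\tag{3.6}$$

where

$$\widetilde{\mathcal H}=\Omega^2W^{-1}\mathcal HW,\qquad B=\frac{2\Gamma}{\Omega^2aW}\,\mathcal KW$$

and $W$ acts by multiplication.

Let $T_\infty$ be causal convolution with $k$ in the time $\theta$. Let $I_j=\{j\le\theta<j+1\}$. For a causal operator $X$, let $\|X\|_{jl}$ be the larger of its $L^1(d\theta)$ and $L^\infty$ norms as a map from functions on $I_l$ to functions on $I_j$.

**Lemma 1.** *There are $\varepsilon,\delta>0$ and an integer $M$ such that:*

1. *$\|T\|_{jl}+\|B\|_{jl}+\|T_\infty\|_{jl}\le Ce^{-\varepsilon(j-l)}$;*
2. *$T1=1+O(\theta^{-1-\delta})$ and $B1\to1$;*
3. *for fixed $j-l$, both $\|T^M-T_\infty^M\|_{jl}$ and $\|T_\infty(T-T_\infty)\|_{jl}$ tend to zero as $l\to\infty$.*

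The proof is in Appendix A. Part 3 is the delicate one. The oscillator resolves conformal times of order $1/a$, on which the echoes need not be evenly distributed, and $h$ may change sign. The lemma says that $M$ successive scatterings nevertheless act like a smooth positive kernel.

The next lemma combines renewal theory [13] with an integrable perturbation argument of Levinson type [14]. For an integer $l_0$ and $q\in\{1,\infty\}$ put

$$|f|_q=\sup_{j\ge l_0}(1+j-l_0)^{1+\delta/2}\|f\|_{L^q(I_j)},\qquad k_1=\int_0^\infty xk(x)\,dx .$$

**Lemma 2.** *Let $T$ have the properties listed for it in Lemma 1, and let $l_0$ be large. Suppose that a locally bounded $u$ solves $u=f+Tu$ on $\theta\ge l_0$, with $u=0$ earlier and $|f|_\infty<\infty$. Then, for a constant $A$,*

$$|u-A|\le C(1+\theta-l_0)^{-\delta/2}|f|_\infty,\qquad A=\frac1{k_1}\int f\,d\theta+o(1)|f|_1 .$$

*Here $o(1)$ refers to $l_0\to\infty$. The estimates depend on $T$ only through the bounds in Lemma 1.*

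*Proof.* All operators are restricted to $\theta\ge l_0$. Put $S=T_\infty^M$ and $D=T^M-S$. Parts 1 and 3 give $\|D\|_{jl}\le o(1)e^{-\varepsilon(j-l)/2}$.

The Laplace transform $\hat k$ is rational and vanishes at infinity. It satisfies $\hat k(\sigma)=1-k_1\sigma+O(\sigma^2)$, and $|\hat k|<1$ for $\operatorname{Re}\sigma\ge0$, $\sigma\ne0$. Put $w=(1-S)u$. Partial fractions for $1/(1-\hat k^M)$ give

$$u=y+Zw,\qquad y(\theta)=\frac1{Mk_1}\int_{l_0}^\theta w,$$

where $Z$ is the identity plus convolution with an exponentially decaying function. Iterating the equation for $u$ gives

$$w=\tilde f+Dy+DZw,\qquad\tilde f=\sum_{i=0}^{M-1}T^if .$$

Clearly $|\tilde f|_q\le C|f|_q$ and $|DZw|_q\le o(1)|w|_q$.

On $I_j$ write $Dy=y(j)D1+D(y-y(j))$. On $I_l$, $l\le j$, we have

$$|y-y(j)|\le C(1+j-l)(1+l-l_0)^{-1-\delta/2}|w|_q,$$

so the second term has norm $o(1)|w|_q$.

For the first term, $|y(j)|\le C|w|_q$. By parts 1 and 2, both $T^M1$ and $S1$ equal $1+O(\theta^{-1-\delta}+e^{-\varepsilon(\theta-l_0)/2})$. Their difference $D1$ is also uniformly $o(1)$. These two bounds imply $|D1|_\infty=o(1)$.

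Consequently $|w-\tilde f|_q\le o(1)|w|_q$. By causality this estimate can first be applied on bounded intervals, where the norms are finite. It gives $|w|_q\le C|f|_q$. The first assertion follows, with

$$A=\frac1{Mk_1}\int w=\frac1{Mk_1}\int\tilde f+o(1)|f|_1 .$$

Since $T_\infty$ preserves integrals, part 3 gives

$$\int Tf=\int T_\infty Tf=\int f+\int T_\infty(T-T_\infty)f=\int f+o(1)|f|_1 .$$

Hence $\int\tilde f=M\int f+o(1)|f|_1$. ∎

*Proof of Theorem 2(a),(b).* Restrict (3.6) to $\theta\ge l_0$. The earlier history adds a forcing term that decays exponentially in $\theta$, as does $Q_h/W$. Lemma 2 therefore gives $u\to A$, and then $Bu\to A$. Differentiating (3.1) and using $\int\dot h=0$, we obtain

$$\dot Q=\dot Q_h+\dot h*(\Omega^2WBu)=o(W).$$

This gives the formula for $E$. It remains to locate the zeros of $A$.

*Late release.* Take $l_0=\lfloor\theta(\eta_0)\rfloor$, and let $\varpi>0$ be the value of $\dot\theta/W$ at $t_0$. The logarithmic $t$-derivative of $\dot\theta/W$ tends to zero, and $\int Q_h\,dt=(\dot Q_0+2\Gamma Q_0)/\Omega^2$. Also $|f|_1\le C\varpi(|Q_0|+|\dot Q_0|)$. Lemma 2 yields, as $t_0\to\infty$,

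$$A=\frac{\varpi}{k_1\Omega^2}\Big[\dot Q_0+2\Gamma Q_0+o(1)\big(|Q_0|+|\dot Q_0|\big)\Big].\tag{3.7}$$

Thus $A\ne0$ for all sufficiently late release times.

*Analyticity in the release time.* Release at $\eta_0+y$ is equivalent to release at $\eta_0$ with the time arguments of $a$, $t$ and $V$ shifted by $y$. Keep $W$ and $\theta$ fixed, and call the resulting operator $T^{(y)}$. The shift does not change which images occur in $V$.

Let $\eta_l$ be the initial conformal time of $I_l$. On inputs supported in $I_l$, allow complex $|y|\le\varepsilon_0\eta_l$, with $\varepsilon_0$ small. The shift multiplies $a$, the differences $t(\eta)-t(s)$, and $z-1$ by factors $1+O(\varepsilon_0)$. The exponential bound on $h$ and the bound (2.4) therefore persist. So $T^{(y)}$ is holomorphic in $y$ and obeys part 1 of Lemma 1. The Schwarz lemma gives

$$\|T^{(y)}-T\|_{jl}\le C|y|\,\eta_l^{-1}e^{-\varepsilon(j-l)}.$$

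Because $m>0$, we have $\eta_l^{-1}=O(l^{-1-\delta})$. Hence $T^{(y)}$ also satisfies parts 2 and 3, uniformly for small $|y|$.

The corresponding solution $u^{(y)}(\theta)$ is holomorphic in $y$, and by Lemma 2 it converges uniformly in $y$ as $\theta\to\infty$. For real $y$ its limit is $A(\eta_0+y)$, since $W(\eta+y)/W(\eta)\to1$. So $A$ is real analytic in $\eta_0>0$. By (3.7) it has only finitely many zeros in $[\eta_*,\infty)$. ∎

## IV. Case Study

Consider first the radiation era, $p=1/2$. Here $V=0$ for every $\xi$, and all three regimes occur.

For a compact space, $u_\sigma=1/(v\sigma^2)+O(1)$ in $L^2$ as $\sigma\to0$, because the Laplacian has a spectral gap. Equation (3.3) with $\tilde\sigma=1$ then gives $K(\sigma)=c/\sigma^2+O(1)$. Hence $\beta=\sqrt{\kappa/a}+O(\eta^{-3/2})$, with an integrable error. After rescaling $A$, Theorem 2(a) reads

$$Q(t)=(A+o(1))\;t^{-3/8}\exp\!\Big(\frac{4|\lambda|\,t}{\Omega\sqrt{\mathcal V(t)}}\Big).\tag{4.1}$$

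The exponent is proportional to $t^{1/4}$. This is the asymptotic law for the square-root expansion of [4]. The linear expansion considered there is covered by Theorem 2(d), and leads to damping.

For two compact directions, for example $\mathbb R\times T^2$, the product $\mathcal VH$ is constant. The energy generically diverges if and only if

$$\lambda^2>2\Omega^2\mathcal VH.$$

For one compact direction, Theorem 2(c) gives $E=O(t^{-2})$ for all parameters and data. This includes $\mathbb R^2\times S^1$, the example whose static growth was analyzed in [5].

Consider next the matter era, $p=2/3$. All seven noncompact topologies now give $E\to0$. For the ten compact ones $\mathcal VH^2$ is constant, and the energy generically diverges if and only if

$$\lambda^2>3\xi\,\Omega^2\mathcal VH^2 .$$

A minimally coupled field thus always gives generic power-law growth. A conformally coupled field does so only above a definite coupling strength.

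## V. Concluding Remarks

The threshold has a simple interpretation. With $d\ge2$ compact directions, the frozen growth rate falls off as $a^{-d/(d-1)}$, whereas the expansion rate falls off as $1/t$. The two balance at $p=1-1/d$. In static space the occurrence of growth does not depend on $d$. In expanding space, $d$ separates the 17 topologies into three classes with different late-time laws.

Some questions remain. We have not determined the exceptional release times in Theorem 2, so we do not certify $A\ne0$ for a prescribed early release. In particular we make no such claim for the numerical run of [4], which starts at $t_0=0$. We do not claim that the upper bounds in parts (c) and (d) are optimal. Finally, as in [4,5], the field and the oscillator are test systems, and back-reaction on the metric is ignored.

## Appendix A: Proof of Lemma 1

### 1. Decay of the kernels

The logarithmic $t$-derivatives of $W$, $\dot\theta$ and $e^\theta$ tend to zero, while $h$ decays exponentially. So $\widetilde{\mathcal H}$ obeys the bound in part 1. It suffices to prove that bound for $B$.

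Let $\eta\in I_j$ and $s\in I_l$. Let $\Lambda$ be the conformal length of $I_l\cup\dots\cup I_j$, and $|I_l|$ that of $I_l$. Integrating (2.2) and (2.4) in either variable, and using $\theta'\asymp1/|I_l|$ on $I_l$, gives

$$\|B\|_{jl}\le C\,\frac{W(s)}{a(\eta)W(\eta)}\,\Lambda^{d-2}|I_l|\,\Big[1+\frac{\Lambda^2}{\eta^2}\Big(\frac\eta s\Big)^{\bar n-1}\Big].\tag{A.1}$$

The second term in the bracket comes from the tail.

In the critical case $\Lambda\asymp\eta$ and $|I_l|\asymp s$. The bound is then $C(s/\eta)^{\zeta}$ for $d=2$ and $C(s/\eta)^{\zeta-n}$ for $d=3$. Both decay exponentially in $j-l$.

In the slow case $|I_l|\le C/\beta(\eta)$, $\Lambda\le C(1+j-l)/\beta(\eta)$ and $\eta/s\le C(1+j-l)^C$. By (3.5), the bound is $C(1+j-l)^Ce^{-(j-l)}$, and the tail term carries an additional factor $j^{-2}$. This proves part 1.

### 2. The approximate solution

We show that

$$\frac{2\Gamma}a\mathcal KW=LW+O(\theta^{-1-\delta})W.\tag{A.2}$$

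Since $LW/W\to\Omega^2$, this gives $B1\to1$. Applying $\mathcal H$ gives $T1=1+O(\theta^{-1-\delta})$, because $\mathcal HLW-W$ decays exponentially in $t$.

*Slow case.* Write $x=\beta(\eta)r$. For $x\le\theta^{1/10}$, integration of (3.5) gives

$$\frac{W(\eta-r)}{W(\eta)}=e^{-x}\Big[1+\frac1{\beta\eta}\Big(\gamma x-\frac{mx^2}{2d-2}\Big)+O\big(\theta^{-1-\delta}(1+x)^4\big)\Big].$$

For larger $x$ the ratio is $O(e^{-x/2})$, since $\beta$ eventually decreases and $\beta\eta\to\infty$. That range contributes less than any power of $1/\theta$. The tail contributes $O(\theta^{-2})$ to $\mathcal KW/(aW)$, by (A.1).

Now sum against $\mu$ using (3.4). The leading part of the term of order $1/(\beta\eta)$ cancels, because

$$\gamma\,(d-1)!-\frac{m\,d!}{2d-2}=0 .$$

Thus $2\Gamma\mathcal KW/(aW)=2\Gamma K(\beta)/a+O(\theta^{-1-\delta})$. On the other hand,

$$LW/W=b^2+2\Gamma b+\Omega^2+O\big(1/(a\eta)\big).$$

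Equation (3.2) now gives (A.2).

*Critical case.* Let $\overline{\mathcal K}$ be obtained from $\mathcal K$ by replacing the image count by its mean $cr^{d-1}dr$. For $d=2$ its kernel is $c$. For $d=3$, use $\partial_rP(z)=-rP'(z)/(\eta s)$ and integrate by parts. The kernel becomes

$$c\int_0^{\eta-s}P(z)\,dr=c\,\frac{\eta^ns^{1-n}-\eta^{1-n}s^n}{2n-1}.$$

The equality holds because the spatial integral of the one-dimensional Green function is the Green function of $\partial_\eta^2-n(n-1)/\eta^2$. Changing variables to $\theta$, we find in both dimensions

$$\frac{2\Gamma}{\Omega^2aW}\,\overline{\mathcal K}\,W=T_\infty.\tag{A.3}$$

The difference $\mathcal K-\overline{\mathcal K}$ is convolution with $\nu$, plus a tail error when $d=3$. For $1\le n\le2$, the function $P'$ is bounded and of bounded variation on $[1,\infty)$. By (2.1), the kernel of the tail error is therefore $O(\eta/s)$. Integration by parts with (2.2) now gives

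$$(\mathcal K-\overline{\mathcal K})W=O\big(\eta^{d-2}(1+W)\ln\eta\big)=O(\eta^{-\delta})\,aW,$$

since $aW\propto\eta^\zeta$ and $\zeta>d-2$. Also $T_\infty1=1+O(\eta^{-\delta})$ and $LW=\Omega^2W(1+O(1/t))$. As $\theta\sim\ln\eta$, this proves (A.2), and hence part 2.

### 3. Repeated scattering

Let $J$ be a union of a fixed number of consecutive intervals $I_j$, with conformal length $\rho\to\infty$. Restrict all operators to $J$. By causality, restriction commutes with taking products. Constants may depend on the number of intervals, but $\delta$ will not.

On $J$ we have $a\asymp\rho^{d-1}$, $\theta'\asymp1/\rho$ and $dt/d\theta\asymp\rho^d$. The logarithms of $W$, $a$ and $\theta'$ have bounded $\theta$-derivatives. Call an operator *negligible* if its norm is $O(\rho^{-\delta})$ on both $L^1(J,d\theta)$ and $L^\infty(J)$, and hence on $L^2$.

Define

$$Uf=\frac{2\Gamma}{\Omega^2aW}\,\nu*(Wf),$$

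with convolution in $\eta$. This operator is uniformly bounded on $L^1$ and $L^\infty$, by (2.2).

*Step 1: $B-T_\infty-U$ is negligible.* In the critical case this follows from (A.3) and the bound on the tail error. In the slow case the whole tail is negligible by (A.1). Moreover, by (3.5), the mean density $cr^{d-2}dr$ produces the kernel $k(\theta-\tilde\theta)+O(\rho^{-\delta})$ with respect to $d\tilde\theta$.

*Step 2: $(\widetilde{\mathcal H}-1)T_\infty$ and $T_\infty(\widetilde{\mathcal H}-1)$ are negligible.* The kernel of $\widetilde{\mathcal H}$ is bounded by $C\rho^de^{-\varepsilon\rho^d(\theta-\tilde\theta)}$. Since $\Omega^2\int h=1$, its integral in either variable is $1+O(\rho^{-d})$, apart from an exponential boundary layer at the relevant end of $J$. The function $k$ is Lipschitz on $[0,\infty)$. Both operators therefore have kernels $O(\rho^{-d}+e^{-\varepsilon\rho^d(\theta-\tilde\theta)})$, and the claim follows.

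Steps 1 and 2 show that $\Delta:=T-T_\infty$ differs from $\widetilde{\mathcal H}U$ by a negligible operator.

*Step 3: $\Delta T_\infty$ and $T_\infty\Delta$ are negligible.* The kernels of $UT_\infty$ and $T_\infty U$ are integrals against $d\nu(r)$ over part of $[0,\rho]$. The integrands have supremum and total variation $O(\rho^{1-d})$. By (2.2) these kernels are $O(\rho^{-1}\ln\rho)$. Now apply Step 2.

*Step 4: $\|\Delta\|_{L^2\to L^2}=O(\rho^{-\delta})$.* It suffices to estimate $\mathcal Ha^{-1}(\nu_\rho*f)$, where $\nu_\rho$ is the restriction of $\nu$ to $[0,\rho]$. On $[0,\rho^{-d}]$ put $\phi_1=\rho^d$ and $\phi_2=1-\rho^dr$, and let both vanish elsewhere. Then

$$\nu_\rho*f=\phi_1*\nu_\rho*f+X',\qquad X=\phi_2*\nu_\rho*f .$$

The Fourier transform of $\phi_1*\nu_\rho$ is $O(\rho^{d-1-\delta})$. For frequencies $|\tau|\le\rho^4$ this is the estimate of Appendix B. For higher frequencies it follows from $|\hat\phi_1|\le2\rho^d/|\tau|$ and $|\nu_\rho|(\mathbb R)=O(\rho^{d-1})$. Plancherel's theorem and $a\asymp\rho^{d-1}$ dispose of the first term.

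For the second term, $X$ vanishes at the left end of $J$ and $h(0)=0$. Integration by parts gives

$$\mathcal Ha^{-1}X'=\int \dot h\big(t(\eta)-t(s)\big)X(s)\,a(s)\,ds .$$

Its $L^2(J)$ norm is at most $C\|X\|_2\le C\rho^{-d}\rho^{d-1}\|f\|_2$. This proves Step 4.

*Conclusion.* The kernel bound in Step 2 gives $\|\Delta\|_{L^1\to L^\infty}=O(\rho^d)$. Use this for the first and last factors of $\Delta^M$, and Step 4 for the others:

$$\|\Delta^M\|_{L^1\to L^\infty}=O\big(\rho^{2d-(M-2)\delta}\big).$$

Choose $M$ so that this exponent is negative. The choice does not depend on the number of intervals in $J$.

Every other term in $(T_\infty+\Delta)^M-T_\infty^M$ contains an adjacent pair $\Delta T_\infty$ or $T_\infty\Delta$, and its remaining factors are bounded. All terms are therefore negligible, which proves part 3. ∎

## Appendix B: Dephasing of the Echoes

We prove that for $d\ge2$ there is $\delta>0$ such that

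$$\Big|\int_{[0,\rho]}e^{-i\tau r}d\nu(r)\Big|\le C\rho^{d-1-\delta}\qquad(\rho\ge2,\ |\tau|\le\rho^4).\tag{B.1}$$

For $|\tau|\le\rho^{-1/2}$, integration by parts with (2.2) gives $O(\rho^{d-3/2}\ln\rho)$. For $|\tau|>\rho^{-1/2}$, the smooth part of $\nu$ contributes $O(\rho^{d-3/2})$.

The vectors $gx_0-x_0$ form finitely many cosets of a rank-$d$ lattice. By partial summation, it is enough to prove for each coset that

$$\sum_{|x|\le r}e^{-i\tau|x|}=O(\rho^{d-\delta})\qquad\text{uniformly in }r\le\rho.\tag{B.2}$$

We use van der Corput's derivative test [15, Theorems 5.9, 5.11 and 5.13]. Let $\ell\ge2$ and $\ell_*=2^{\ell-1}$. Suppose that a smooth real function $\Phi$ satisfies $0<\Lambda\le|\Phi^{(\ell)}|\le\varkappa\Lambda$ on an interval of length $Y\ge1$. Then the sum over the integers in that interval obeys

$$\sum e^{2\pi i\Phi(j)}=O\Big(\varkappa^{2/\ell_*}Y\Lambda^{1/(2\ell_*-2)}+Y^{1-2/\ell_*}\Lambda^{-1/(2\ell_*-2)}\Big).\tag{B.3}$$

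Choose $\ell\in\{2,\dots,6\}$ with $\rho^{-3/2}<|\tau|\rho^{1-\ell}\le\rho^{-1/2}$. Divide the points in (B.2) among $O(\rho^{d-1})$ lines parallel to a fixed lattice vector. On a line at distance $r_\perp$ from the origin, $|x|=r_\perp\sqrt{1+y^2}$, where $r_\perp y$ is the coordinate along the line. The $\ell$th derivative of the phase along the line is a nonzero constant times

$$\tau\,r_\perp^{1-\ell}\,\pi_\ell(y)\,(1+y^2)^{1/2-\ell},$$

where $\pi_\ell$ is a nonzero polynomial.

Discard the lines with $r_\perp<\rho^{1-\varepsilon}$. On the others, discard the points with $y$ within $\rho^{-\varepsilon}$ of a real zero of $\pi_\ell$. Since $d\ge2$, this removes $O(\rho^{d-\varepsilon})$ points.

What remains of each line consists of boundedly many intervals of length $O(\rho)$. On these, $|y|\le\rho^\varepsilon$, and the modulus of the derivative is $|\tau|\rho^{1-\ell}$ up to factors $O(\rho^{C\varepsilon})$. By (B.3), each line contributes

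$$O\Big(\rho^{C\varepsilon}\big[\rho^{1-1/(4\ell_*-4)}+\rho^{1-2/\ell_*+3/(4\ell_*-4)}\big]\Big).$$

Both exponents in the bracket are less than one for $\ell_*\ge2$. Taking $\varepsilon$ small proves (B.2), and hence (B.1). ∎

## References

[1] F. Schwalb and W. Thirring, *Ergeb. exakten Naturwiss.* **36**, 219 (1964).

[2] P. C. Aichelburg and R. Beig, *Ann. Phys. (N.Y.)* **98**, 264 (1976); *Phys. Rev. D* **15**, 389 (1977).

[3] A. Bernui, *Ann. Physik* **3**, 408 (1994).

[4] A. Bernui, G. I. Gomero, M. J. Rebouças and A. F. F. Teixeira, *Phys. Rev. D* **57**, 4699 (1998), gr-qc/9802031.

[5] G. I. Gomero, M. J. Rebouças, A. F. F. Teixeira and A. Bernui, *Topological Reverberations in Flat Space-times*, gr-qc/9903037.

[6] S.-Y. Lin and B. L. Hu, *Temporal and Spatial Dependence of Quantum Entanglement from a Field Theory Perspective*, arXiv:0812.4391.

[7] A. Matas, D. Müller and G. Starkman, *Point particle motion in topologically nontrivial space-times*, arXiv:1505.01937.

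[8] J. A. Wolf, *Spaces of Constant Curvature*, McGraw-Hill (1967), Chapter 3.

[9] L. M. Burko, A. I. Harte and E. Poisson, *Phys. Rev. D* **65**, 124006 (2002); R. Haas and E. Poisson, *Mass change and motion of a scalar charge in cosmological spacetimes*, gr-qc/0411108.

[10] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press (2010), Chapter 14.

[11] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, Springer (1988).

[12] N. I. Akhiezer, *The Classical Moment Problem*, Oliver and Boyd (1965), Chapter 3.

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley (1971), Chapter XI.

[14] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems*, Clarendon Press (1989).

[15] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Clarendon Press (1986).
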